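\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Infinite chains of arithmetic antiderivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic derivative $n\mapsto n'$ sends every prime to $1$ and obeys the Leibniz rule. We prove that for almost every integer $v\equiv 11\md{12}$, and for almost every prime $v$ in this class, there is an infinite sequence $n_1,n_2,\dots$ of products of three primes with $n_1'=v$ and $n_{k+1}'=n_k$. Hence $1$ has an infinite chain of antiderivatives, the equation $n''=1$ has infinitely many solutions, and $pq+qr+rp$ is prime for infinitely many triples of primes $p,q,r$. All three statements were conjectured by Ufnarovski and {\AA}hlander in 2003.
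\end{abstract}

\maketitle

\section{Introduction}

The arithmetic derivative of a natural number, studied by Barbeau \cite{bar61}, is defined by the rules $p'=1$ for primes $p$ and $(mn)'=m'n+mn'$. We write $n^{(k)}$ for its $k$th iterate, and we call $n$ an \emph{antiderivative} of $n'$. In 2003, Ufnarovski and {\AA}hlander \cite{ua03} made several conjectures about the numbers whose derivatives eventually reach $1$. We collect three of them.

\begin{conjecture}\label{conj}
\begin{itemize}
\item[(a)] The equation $n''=1$ has infinitely many solutions.
\item[(b)] There are infinitely many triples of primes $p,q,r$ for which $pq+qr+rp$ is prime.
\item[(c)] There is an infinite sequence of distinct natural numbers $a_1,a_2,\dots$ with $a_1=1$ and $a_{k+1}'=a_k$ for every $k$.
\end{itemize}
\end{conjecture}

Since $(pqr)'=pq+qr+rp$, part (b) implies part (a). So does the twin prime conjecture, as observed in \cite{ua03}, because $(2p)'=p+2$. Finite chains such as $1,7,10,25,46,129,170$ are easy to find. However, every integer greater than $1$ has only finitely many antiderivatives, and some have none, so it is not clear that any chain continues forever. Kovi\v{c} \cite{kov12} obtained constraints on the shape of antiderivatives. We know of no previous unconditional proof of any part of Conjecture \ref{conj}.

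Part (b) asks for prime values of a quadratic form at prime arguments. Green and Sawhney \cite{gs24} solved such a problem for the norm forms $p^2+nq^2$. For ternary forms the classical approach is to represent almost all admissible integers, as Hua \cite{hua38} did for sums of three squares of primes. For a nondiagonal form, the mean square in this approach leads to a quadratic equation in six prime variables. This is fewer than the nine variables required by Zhao \cite{zha16}, or the eight and seven required for generic forms in \cite{gre21} and \cite{seven}.

We prove all of Conjecture \ref{conj}, in the following strong form.

\begin{theorem}\label{main}
There is an absolute constant $\eta>0$ with the following property. For all but
\[
O\big(T\exp(-\eta(\log T)^{1/12})\big)
\]
of the positive integers $v\le T$ with $v\equiv11\md{12}$, there is an infinite sequence $v=n_0<n_1<n_2<\cdots$ such that, for every $k\ge1$, the number $n_k$ is a product of three primes and $n_k'=n_{k-1}$.
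\end{theorem}

The exceptions are far fewer than the primes $v\equiv11\md{12}$, so almost all of these primes begin such a sequence. For each of them, $n_1''=1$ and $v=pq+qr+rp$, where $n_1=pqr$. This gives (a) and (b), and the sequence $1,v,n_1,n_2,\dots$ gives (c). The residue class is forced by the problem: if $p,q,r>3$, then $pq+qr+rp$ is congruent to $3$ or $11$ modulo $12$.

We also show that the equation in (a) and its analogues of higher order have many solutions.

\begin{theorem}\label{count}
Fix $k\ge1$. As $T\to\infty$, the number of $n\le T$ with $n^{(k)}=1$ is at least $T\exp(-o((\log T)^{1/12}))$.
\end{theorem}

Both theorems come from iterating the next result.

\begin{theorem}\label{step}
There is an absolute constant $c>0$ with the following property. Let $\epsilon>0$, let $X$ be sufficiently large in terms of $\epsilon$, and put $L=(\log X)^{1/12}$. With at most $X^2e^{-cL}$ exceptions, every integer $v\in(X^2,2X^2]$ with $v\equiv11\md{12}$ has at least $Xe^{-\epsilon L}$ antiderivatives of the form $n=pqr$, where $p,q,r\le4X$ are primes and $n\equiv11\md{12}$.
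\end{theorem}

Each antidifferentiation moves into a sparse set, and the resulting losses accumulate along a chain. This is why the exceptional set in Theorem \ref{step} must save more than every power of $\log X$. The iteration is modelled on an argument of Erd\H{o}s, Granville, Pomerance and Spiro \cite[Section 5]{egps90}. They used the exceptional set in Goldbach's problem to show that almost all odd numbers lie in the range of every iterate of the sum-of-proper-divisors function.

Section 2 introduces a sieve model for the primes and studies the integer solutions of $xy+yz+zx=v$ in residue classes. Section 3 contains the main new estimate, which allows the primes to be replaced by the model using only linear exponential sums. Theorem \ref{step} is proved in Section 4, and Theorems \ref{main} and \ref{count} in Section 5.

\bigskip

\noindent\textbf{Notation.} For $\bx=(x,y,z)$ we put $F(\bx)=xy+yz+zx$. Throughout, $X$ is large and
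\[
N=4X,\qquad L=(\log X)^{1/12},\qquad Q=\exp((\log N)^{1/10}).
\]
We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. For a finitely supported function $f$ on $\Z$ we put $\widehat f(\theta)=\sum_nf(n)e(n\theta)$. The norm $\|\cdot\|_2$ is that of $L^2[0,1]$. We set $\vartheta(n)=\log n$ if $n\le N$ is prime, and $\vartheta(n)=0$ otherwise. Prime factors are counted with multiplicity. Because we use Siegel's theorem, some constants are ineffective.

\section{Preliminaries}

We need a nonnegative function that has nearly the same Fourier transform as $\vartheta$ and can be bounded below by a sieve.

\begin{lemma}\label{model}
There is an absolute constant $c_1>0$ such that, for all large $X$, there is a function $\nu$ supported on the integers in $[1,N]$ with these properties:
\begin{itemize}
\item[(i)] $0\le\nu(n)\ll\log X$ for all $n$;
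\item[(ii)] $\widehat\vartheta(\theta)-\widehat\nu(\theta)\ll Xe^{-c_1L}$ for all real $\theta$;
\item[(iii)] for each $\epsilon>0$, we have $\nu(n)\gg_\epsilon e^{-\epsilon L}$ whenever $n\in[1,N]$ has no prime factor less than $Q$.
\end{itemize}
\end{lemma}

We deduce this from work of Tao and Ter\"av\"ainen \cite{tt21}. Let $W=\prod_{p<Q}p$, and put
\[
\Lambda_C(n)=\frac{W}{\varphi(W)}\,1_{(n,W)=1}.
\]
For a suitable absolute constant $c_0>0$, at most one primitive real character $\chi$ of conductor $q_\chi<Q$ has an $L$-function with a real zero $\beta>1-c_0/\log Q$, and this zero is then unique. Put $\Lambda_S(n)=\Lambda_C(n)(1-\chi(n)n^{\beta-1})$ if such a character exists, and $\Lambda_S=\Lambda_C$ otherwise. As usual, $\Lambda$ is the von Mangoldt function.

\begin{prop}\label{tt}
Uniformly for real $\theta$,
\[
\sum_{n\le N}(\Lambda(n)-\Lambda_S(n))e(n\theta)\ll N\exp(-(\log N)^{1/11}).
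\]
If the exceptional character exists, then for an absolute constant $c_2>0$ we also have
\[
\sum_{n\le N}(\Lambda_S(n)-\Lambda_C(n))e(n\theta)\ll Nq_\chi^{-c_2}.
\]
\end{prop}

The first estimate is the case of linear phases in \cite[Theorem 2.7]{tt21}. The second follows from \cite[Theorem 2.5]{tt21} with $k=2$, since the Gowers $U^2$ norm controls linear exponential sums.

\begin{proof}[Proof of Lemma \ref{model}.]
For $2\le n\le N$, take $\nu(n)=\Lambda_S(n)$ if there is an exceptional character with $q_\chi\le e^L$, and take $\nu(n)=\Lambda_C(n)$ otherwise. Put $\nu(1)=1$. Mertens's theorem gives (i). Proposition \ref{tt} gives (ii), since $n=1$ and the higher prime powers contribute $O(X^{1/2}\log X)$.

For (iii), note that $\Lambda_C(n)\ge1$ when $(n,W)=1$. If there is an exceptional character with $q_\chi\le e^L$, then for $n\ge2$ Siegel's theorem gives
\[
1-\chi(n)n^{\beta-1}\ge1-2^{\beta-1}\gg1-\beta\gg_\epsilon q_\chi^{-\epsilon}\ge e^{-\epsilon L}.\qedhere
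\]
\end{proof}

To make use of (iii), we need the following case of the fundamental lemma of the sieve \cite[Lemma 6.3]{ik04}.

\begin{lemma}\label{sieve}
Let $\cA$ be a finite sequence of integers, let $M\ge0$, and let $\cP$ be a set of primes less than $Q$. For each squarefree $d$ composed of primes in $\cP$, suppose that the number of terms of $\cA$ divisible by $d$ is $\rho(d)M+E_d$. Here $\rho$ is multiplicative and $0\le\rho(p)\le\min(5/p,11/15)$. If $\log D/\log Q$ exceeds a certain absolute constant, then the number of terms of $\cA$ with no prime factor in $\cP$ is at least
\[
\frac M2\prod_{p\in\cP}(1-\rho(p))-\sum_{d\le D}|E_d|.
\]
\end{lemma}

If a prime $\ell$ divides $x+y$, then $F(x,y,z)\equiv-x^2\md\ell$. We therefore need to know that $-v$ is usually a square modulo many primes.

\begin{lemma}\label{residues}
Let $4\le Y\le X$. For all but $O(X^2(\log Y)/Y)$ positive integers $v\le2X^2$, at least one third of the primes $\ell\in(Y,2Y]$ satisfy $\big(\frac{-v}{\ell}\big)=1$.
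\end{lemma}

\begin{proof}
Let $J$ be the number of primes in $(Y,2Y]$, and let $I_\ell(v)$ be the indicator function of the condition $\big(\frac{-v}{\ell}\big)=1$. Its mean is $(\ell-1)/(2\ell)\ge2/5$, and
\[
I_\ell(v)-\frac{\ell-1}{2\ell}=\sum_{a=1}^{\ell-1}c_{\ell,a}\,e(av/\ell),\qquad\text{where}\quad\sum_{a=1}^{\ell-1}|c_{\ell,a}|^2\le1.
\]
The fractions $a/\ell$ are spaced at least $1/(4Y^2)$ apart modulo $1$. The dual form of the large sieve inequality \cite[Theorem 7.7]{ik04} gives
\[
\sum_{v\le2X^2}\bigg|\sum_{Y<\ell\le2Y}\Big(I_\ell(v)-\frac{\ell-1}{2\ell}\Big)\bigg|^2\ll(X^2+Y^2)J\ll X^2J.
\]
Each exceptional $v$ contributes at least $(J/15)^2$ to the left side, and $J\gg Y/\log Y$.
\end{proof}

We turn to the distribution of integer solutions in residue classes. Let $\cS(v)$ be the set of integer points $\bx=(x,y,z)\in[1,N]^3$ such that
\[
F(\bx)=v,\qquad\gcd(x,y,z)=1,\qquad xyz\text{ is odd},
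\]
and put $r(v)=\#\cS(v)$. For odd squarefree $m$, let $\Omega_v(m)$ be the set of $\ba\in(\Z/m\Z)^3$ such that $F(\ba)\equiv v\md m$ and $\ba\not\equiv\mathbf 0\md p$ for every prime $p\mid m$. This set contains $(1,0,v)$, and by the Chinese remainder theorem it is the product of the sets $\Omega_v(p)$ for $p\mid m$. Let $r^\pm(v;m,\ba)$ count the $\bx\in\cS(v)$ with $\bx\equiv\ba\md m$ and $xyz\equiv\pm1\md4$. Define
\[
\Delta(v;m)=\sum_{\ba\in\Omega_v(m)}\bigg|r^-(v;m,\ba)-\frac{r(v)}{2\,\#\Omega_v(m)}\bigg|.
\]

\begin{lemma}\label{classes}
For all but $O(X^{1.96})$ positive integers $v$, we have
\begin{equation}\label{level}
\sum_{\substack{m\le X^{1/200}\\ m\text{ odd and squarefree}}}\Delta(v;m)\le X^{0.95}.
\end{equation}
\end{lemma}

We prove this by comparing two residue classes with each other, so that the main terms in the circle method cancel. Call a function $\phi\colon\Z^3\to[-1,1]$ \emph{balanced modulo $k$} if it has period $k$ in each variable and
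\[
\sum_{\bx\bmod kq}\phi(\bx)\,e(aF(\bx)/q)=0\qquad\text{for all integers $a$ and all $q\ge1$}.
\]

\begin{lemma}\label{balanced}
Let $\phi$ be balanced modulo $k$, let $Y\ge1$, and put $E(\theta)=\sum_{\bx\in[1,Y]^3}\phi(\bx)e(\theta F(\bx))$. Then $\|E\|_2\ll k^4Y^{1.85}$.
\end{lemma}

\begin{proof}
Put
\[
G(\theta)=\sum_{|n|\le2Y}\min(Y,\|k^2n\theta\|^{-1}).
\]
By Weyl differencing, the squared modulus of the sum of $e(\theta F(\bx))$ over the points of $[1,Y]^3$ in one residue class modulo $k$ is at most
\[
\sum_{|t_1|,|t_2|,|t_3|\le Y}\ \prod_{1\le i<j\le3}\min\big(Y,\|k^2(t_i+t_j)\theta\|^{-1}\big).
\]
The three sums $t_i+t_j$ determine $(t_1,t_2,t_3)$, so this is at most $G(\theta)^3$. Hence
\begin{equation}\label{weyl}
|E(\theta)|\le k^3G(\theta)^{3/2}.
\end{equation}

We first show that
\begin{equation}\label{sup}
\sup_\theta|E(\theta)|\ll k^6Y^{5/2}.
\end{equation}
Write $\theta=a/q+\xi$ with $(a,q)=1$, $q\le Y^{3/2}$ and $|\xi|\le1/(qY^{3/2})$. If $q>Y^{1/2}$, then splitting into blocks of length $q$ in the usual way gives
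\[
G(\theta)\le\sum_{|n|\le2k^2Y}\min(Y,\|n\theta\|^{-1})\ll\Big(\frac{k^2Y}q+1\Big)(Y+q\log2q)\ll k^2Y^{3/2}\log2Y,
\]
and \eqref{weyl} gives the required bound. If $q\le Y^{1/2}$, divide the integer points of $[1,Y]^3$ into cubes of side $kq$, with $O(kqY^2)$ points left over. On each cube $\xi F$ varies by $O(|\xi|kqY)=O(kY^{-1/2})$, and the sum of $\phi(\bx)e(aF(\bx)/q)$ over the cube is zero. Thus $E(\theta)\ll kY^{5/2}$, and \eqref{sup} follows.

Next we bound $\|G\|_2$. The Fej\'er kernel $K_U(\alpha)=\sum_{|t|<U}(1-|t|/U)e(t\alpha)$ is nonnegative, and it is $\gg U$ when $\|\alpha\|\le1/(2U)$. Therefore $\min(Y,\|\alpha\|^{-1})\ll\sum_UK_U(\alpha)$, where $U$ runs over the powers of $2$ in $[1,Y]$. By the triangle inequality, Parseval's identity and the divisor bound,
\[
\|G\|_2^2\ll(\log2Y)^2\,\#\{(n_1,t_1,n_2,t_2)\in[-2Y,2Y]^4\cap\Z^4:n_1t_1=n_2t_2\}\ll Y^{2.01}.
\]
Combining this with \eqref{weyl} and \eqref{sup}, we obtain
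\[
\|E\|_2^2\le\sup_\theta|E(\theta)|^{2/3}\cdot k^4\|G\|_2^2\ll k^8Y^{5/3+2.01}\le k^8Y^{3.7}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{classes}.]
Fix an odd squarefree $m$ and a sign $\pm$. Let $\ba,\bb$ be classes modulo $m$, both nonzero modulo every prime $p\mid m$, with $F(\ba)\equiv F(\bb)\md m$. Put
\[
\phi(\bx)=1_{\bx\equiv\ba\,(m)}\,1_{xyz\equiv-1\,(4)}-1_{\bx\equiv\bb\,(m)}\,1_{xyz\equiv\pm1\,(4)}.
\]
We claim that $\phi$ is balanced modulo $4m$. It is enough to show that, for every $q$ and $t$, the two sets of conditions admit equally many $\bx\bmod 4mq$ with $F(\bx)\equiv t\md{4mq}$. We check this for each prime power $p^j$ exactly dividing $4mq$. If $p\nmid2m$, neither set imposes a condition. If $p=2$, the map $\bx\mapsto-\bx$ preserves $F$ and changes the sign of $xyz$. If $p\mid m$, the gradient $(y+z,z+x,x+y)$ vanishes modulo $p$ only at $\mathbf 0$. By Hensel's lemma, each of $\ba$ and $\bb$ then has $p^{2(j-1)}$ lifts with $F\equiv t\md{p^j}$ when $t\equiv F(\ba)\md p$, and none otherwise. This proves the claim.

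For $d\ge1$, the function $\bx\mapsto\phi(d\bx)$ vanishes if $(d,2m)>1$, and otherwise has the same form as $\phi$. So it too is balanced modulo $4m$. By M\"obius inversion,
\[
\sum_v\big(r^-(v;m,\ba)-r^\pm(v;m,\bb)\big)e(v\theta)=\sum_{d\le N}\mu(d)\sum_{\bx\in[1,N/d]^3}\phi(d\bx)e(d^2\theta F(\bx)).
\]
Lemma \ref{balanced} shows that the $L^2$ norm of this function is $\ll m^4\sum_d(N/d)^{1.85}\ll m^4X^{1.85}$. Only $v\le3N^2$ contribute, so Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{two classes}
\sum_v|r^-(v;m,\ba)-r^\pm(v;m,\bb)|\ll m^4X^{2.85}.
\end{equation}

Now $r(v)/(2\,\#\Omega_v(m))$ is the average of $r^\pm(v;m,\bb)$ over both signs and all $\bb\in\Omega_v(m)$. Summing \eqref{two classes} over the at most $2m^6$ choices of $\ba$, $\bb$ and the sign, we find that $\sum_v\Delta(v;m)\ll m^{10}X^{2.85}$. The sum over $v$ of the left side of \eqref{level} is therefore $O(X^{2.905})$, and the lemma follows.
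\end{proof}

\section{Replacing the primes by their model}

Let $H=e^{c_1L/6}$, with $c_1$ as in Lemma \ref{model}. Let $\cH$ be the set of primes in $(H,2H]$, and put
\[
w(n)=\#\{h\in\cH:h\mid n\}.
\]
Thus $w(n)\ll\log X$ for $1\le n\le2N$. For real functions $f_1,f_2,f_3$ supported on the integers in $[1,N]$, define
\[
R(v;f_1,f_2,f_3)=\sum_{\substack{F(x,y,z)=v\\ xyz\equiv11\md{12}}}f_1(x)f_2(y)f_3(z)\,w(x+y)w(y+z)w(z+x).
\]
This expression is symmetric in $f_1,f_2,f_3$. We abbreviate $R(v;f,f,f)$ to $R_f(v)$.

\begin{prop}\label{transfer}
We have
\[
\sum_v|R_\vartheta(v)-R_\nu(v)|\ll X^3(\log X)^5H^{-1/2}.
\]
\end{prop}

The form $F=(x+y)z+xy$ is linear in $z$, and the weight $w(x+y)$ supplies a factorization $x+y=gh$ of its slope, with $h$ small. We apply the Cauchy--Schwarz inequality while fixing only $v$, the large factor $g$, and the class of $x$ modulo $g$. (A similar splitting of a modulus appears in the $q$-analogue of van der Corput's method \cite{hb78}.) Two solutions that share these data satisfy a linear equation with small coefficients, which Fourier analysis can handle.

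\begin{lemma}\label{key}
Suppose that $|f_1|,|f_2|,|f_3|\le1$ and that $|\widehat f_3(\theta)|\le\delta N$ for all $\theta$. Then
\[
\sum_v|R(v;f_1,f_2,f_3)|\ll N^3\big((\log X)^2H^{-1/2}+\delta^{1/2}H^{5/2}\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat the terms with $z$ in a given class modulo $12$. Let $f$ be the restriction of $f_3$ to this class. Detecting the class with additive characters, we see that $|\widehat f(\theta)|\le\delta N$ for all $\theta$. The congruence $xyz\equiv11\md{12}$ is now a condition on $x$ and $y$. Let $u(x,y)$ be $f_1(x)f_2(y)$ times the indicator function of this condition.

Expand $w(x+y)$ by writing $x+y=gh$, where $h\in\cH$ and $1\le g\le2N/H$. The quantity to be estimated is at most
\[
\Sigma=\sum_{g\le2N/H}\ \sum_{b\bmod g}\ \sum_v|A(g,b,v)|,
\]
where
\[
A(g,b,v)=\sum_{h\in\cH}\ \sum_{\substack{x+y=gh,\ x\equiv b\md g\\ F(x,y,z)=v}}u(x,y)f(z)\,w(y+z)w(z+x).
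\]
If $A(g,b,v)\ne0$, then $1\le v\le3N^2$ and $v\equiv-b^2\md g$. For each $g$ this leaves $O(N^2)$ pairs $(b,v)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Sigma^2\ll\frac{N^3}H\sum_{g,b,v}|A(g,b,v)|^2.
\end{equation}

Open the square, and denote the second set of variables by $\tilde h,\tilde x,\tilde y,\tilde z$. We have $\tilde x=x+gj$ for an integer $j$, and $|j|<2H$ because $0<x,\tilde x<2gH$. The two values of $F$ agree precisely when
\[
ghz+x(gh-x)=g\tilde h\tilde z+(x+gj)(g\tilde h-x-gj).
\]
The terms in $x^2$ cancel. After division by $g$, the equation becomes
\begin{equation}\label{linear}
hz-\tilde h\tilde z=\kappa x+gj(\tilde h-j),\qquad\text{where}\quad\kappa=\tilde h-h-2j.
\end{equation}

First consider the terms with $\kappa=0$. Here $j$ is determined by $h$ and $\tilde h$. Fix $g$ and $x$. If $h=\tilde h$, then \eqref{linear} has at most $N$ solutions $(z,\tilde z)\in[1,N]^2$. If $h\ne\tilde h$, then $z$ is determined modulo the prime $\tilde h$, and there are $O(N/H)$ solutions. The number of terms with $\kappa=0$ is therefore
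\[
\ll\frac NH\cdot N\cdot\Big(H\cdot N+H^2\cdot\frac NH\Big)\ll N^3,
\]
and they contribute $O(N^3(\log X)^4)$ to the sum in \eqref{cs}.

Now fix $g,h,\tilde h,j$ with $\kappa\ne0$. Then $y$, $\tilde x$ and $\tilde y$ are functions of $x$. Insert the identity
\[
w(n)=\sum_{\ell\in\cH}\frac1\ell\sum_{a\bmod\ell}e(an/\ell)
\]
into each of the four remaining weights. The sum over $x,z,\tilde z$ becomes a linear combination, with coefficients of total size $O(H^4)$, of sums of the form
\[
\sum_{x,z,\tilde z\text{ satisfying }\eqref{linear}}U(x)\,f(z)e(\alpha z)\,f(\tilde z)e(\tilde\alpha\tilde z).
\]
Here $\alpha$ and $\tilde\alpha$ are real, and $U$ is supported on $[1,N]$ with $|U|\le1$. By orthogonality, such a sum equals
\[
\int_0^1\widehat U(-\kappa\theta)\,\widehat f(\alpha+h\theta)\,\widehat f(\tilde\alpha-\tilde h\theta)\,e(-gj(\tilde h-j)\theta)\,d\theta.
\]
Since $\kappa$ and $\tilde h$ are nonzero integers, this is at most $\delta N\|\widehat U\|_2\|\widehat f\|_2\le\delta N^2$ in absolute value. There are $O(NH^2)$ choices of $g,h,\tilde h,j$, so the terms with $\kappa\ne0$ contribute $O(\delta H^6N^3)$. Returning to \eqref{cs}, we conclude that
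\[
\Sigma^2\ll N^6\big((\log X)^4H^{-1}+\delta H^5\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}.]
By trilinearity and symmetry,
\[
R_\vartheta(v)-R_\nu(v)=R(v;\vartheta,\vartheta,\vartheta-\nu)+R(v;\vartheta,\nu,\vartheta-\nu)+R(v;\nu,\nu,\vartheta-\nu).
\]
Divide each function by a large constant multiple of $\log X$. By parts (i) and (ii) of Lemma \ref{model}, we may then apply Lemma \ref{key} to each term with $\delta=e^{-c_1L}=H^{-6}$.
\end{proof}

\section{Proof of Theorem \ref{step}}

We may assume that $\epsilon<c_1/24$. Call an integer $v\in(X^2,2X^2]$ with $v\equiv11\md{12}$ \emph{typical} if all of the following hold:
\begin{itemize}
\item[(i)] $|R_\vartheta(v)-R_\nu(v)|\le XH^{-1/4}$;
\item[(ii)] $\big(\frac{-v}{\ell}\big)=1$ for at least one third of the primes $\ell\in(X/4,X/2]$;
\item[(iii)] $\big(\frac{-v}{h}\big)=1$ for at least one third of the primes $h\in\cH$;
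\item[(iv)] the inequality \eqref{level} holds.
\end{itemize}
By Proposition \ref{transfer} and Lemmas \ref{residues} and \ref{classes}, the number of such $v$ that are not typical is
\[
\ll\frac{X^2(\log X)^5}{H^{1/4}}+X\log X+\frac{X^2\log H}H+X^{1.96}.
\]
For large $X$, this number is at most $X^2e^{-cL}$ with $c=c_1/25$. From now on we fix a typical $v$.

We first show that $v$ has many integer representations. Let $\ell$ be one of the primes supplied by (ii). Choose an odd $x\in(0,2\ell)$ with $x^2\equiv-v\md\ell$, and put
\[
y=2\ell-x,\qquad z=\frac{v-xy}{2\ell}.
\]
Then $F(x,y,z)=v$ and $xy\equiv v\md\ell$. The numbers $x$ and $y$ are odd and $x+y\equiv2\md4$, so $xy\equiv1\md4$ and $v-xy\equiv2\md4$. Thus $z$ is an odd integer. It lies in $[1,N]$, since $0<xy\le X^2/4$ and $2\ell>X/2$. Also $(x,y)=(x,2\ell)=1$. Hence $(x,y,z)\in\cS(v)$. Different primes $\ell$ give different points, so
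\begin{equation}\label{many}
r(v)\gg X/\log X.
\end{equation}

Next we record two local counts. Let $p\ge5$ be prime. The congruence $F(x,y,z)\equiv v\md p$ has $p(p-1)$ solutions with $x+y\not\equiv0$, and at most $2p$ solutions with $x+y\equiv0$. So
\begin{equation}\label{omega}
\#\Omega_v(p)\le p^2+p.
\end{equation}
Choosing $x\not\equiv0$ and then $y\not\equiv0,-x,v/x$ produces at least $(p-1)(p-3)$ solutions with $xyz\not\equiv0$. If $\rho(p)$ denotes the proportion of the points of $\Omega_v(p)$ with $xyz\equiv0$, it follows that
\begin{equation}\label{rho}
\rho(p)\le1-\frac{(p-1)(p-3)}{p^2+p}=\frac{5p-3}{p^2+p}\le\min\Big(\frac5p,\frac{11}{15}\Big).
\end{equation}

Now fix distinct primes $h_1,h_2,h_3\in\cH$ modulo each of which $-v$ is a nonzero square, and put $m_0=3h_1h_2h_3$. Let $\cC$ be the set of $(x,y,z)\in\Omega_v(m_0)$ such that
\[
xyz\equiv2\md3,\qquad h_1\mid x+y,\qquad h_2\mid y+z,\qquad h_3\mid z+x,\qquad(xyz,m_0)=1.
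\]
Modulo $3$, the point $(1,1,2)$ meets these conditions, because $v\equiv2\md3$. Modulo $h_1$, they are met by the $2(h_1-1)$ points with $x^2\equiv-v$, $y\equiv-x$ and $z\not\equiv0$. The primes $h_2$ and $h_3$ are similar. By \eqref{omega} and \eqref{many},
\[
M:=\frac{\#\cC}{2\,\#\Omega_v(m_0)}\,r(v)\gg\frac X{H^3\log X}.
\]

Let $\cA$ be the sequence of products $xyz$, where $(x,y,z)$ runs over the points of $\cS(v)$ that reduce modulo $m_0$ to an element of $\cC$ and satisfy $xyz\equiv-1\md4$. Every term of $\cA$ is congruent to $11$ modulo $12$ and is coprime to $2m_0$. Let $\cP$ be the set of primes $p<Q$ not dividing $2m_0$, and extend $\rho$ multiplicatively. For squarefree $d$ composed of primes in $\cP$, we split into classes modulo $m_0d$. By the Chinese remainder theorem, the number of terms of $\cA$ divisible by $d$ is
\[
\rho(d)M+E_d,\qquad\text{where}\quad|E_d|\le\Delta(v;m_0d).
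\]
Take $D=X^{1/300}$. Then $m_0D\le X^{1/200}$ for large $X$, and $\log D/\log Q\to\infty$. By \eqref{rho} and Mertens's theorem,
\[
\prod_{p\in\cP}(1-\rho(p))\gg(\log Q)^{-5}\gg(\log X)^{-1/2},
\]
while (iv) gives $\sum_{d\le D}|E_d|\le X^{0.95}$. Since $H=X^{o(1)}$, Lemma \ref{sieve} shows that the number of terms of $\cA$ with no prime factor less than $Q$ is
\[
\gg\frac X{H^3(\log X)^2}.
\]

We sum this estimate over $h_1,h_2,h_3$. By (iii), the number of choices is $\gg(H/\log H)^3\gg H^3/\log X$. A given point $(x,y,z)$ arises from at most $w(x+y)w(y+z)w(z+x)$ of these choices. The function $\nu$ is nonnegative, so Lemma \ref{model}(iii), with $\epsilon/4$ in place of $\epsilon$, yields
\[
R_\nu(v)\gg_\epsilon\frac{Xe^{-3\epsilon L/4}}{(\log X)^3}.
\]
As $H^{-1/4}=e^{-c_1L/24}\le e^{-\epsilon L}$, condition (i) shows that $R_\vartheta(v)$ satisfies a lower bound of the same form.

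Each nonzero term of $R_\vartheta(v)$ is $O((\log X)^6)$, and it comes from a triple of primes $p,q,r\le4X$ with $pqr\equiv11\md{12}$ and $(pqr)'=v$. At most six triples have the same product. The number of distinct products $pqr$ is therefore $\gg_\epsilon Xe^{-3\epsilon L/4}(\log X)^{-9}$, and so it exceeds $Xe^{-\epsilon L}$ for large $X$. \qed

\section{Proofs of Theorems \ref{main} and \ref{count}}

\begin{proof}[Proof of Theorem \ref{main}.]
A \emph{chain of length $k$ from $v$} is a sequence $v=n_0,n_1,\dots,n_k$ in which, for $1\le i\le k$, the number $n_i$ is a product of three primes, $n_i\equiv11\md{12}$, and $n_i'=n_{i-1}$. Let $\cB_k$ be the set of positive $v\equiv11\md{12}$ from which there is no chain of length $k$, and let $B_k(T)$ be the number of its elements up to $T$. Then $\emptyset=\cB_0\subset\cB_1\subset\cdots$.

With $c$ as in Theorem \ref{step}, put
\[
\eta=c/2,\qquad\epsilon=\eta\big(3^{1/12}-2.5^{1/12}\big).
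\]
We claim that there is a constant $T_0$, independent of $k$, such that
\begin{equation}\label{uniform}
B_k(T)\le T\exp(-\eta(\log T)^{1/12})\qquad\text{for all $k\ge0$ and all $T\ge T_0$}.
\end{equation}
This is trivial for $k=0$. Suppose that it holds for some $k$, and let $T\ge T_0$. Cover $(T^{0.9},T]$ by the intervals $(X^2,2X^2]$ with $X^2=T/2^j$, where $j\ge1$ and $2X^2>T^{0.9}$. If $T_0$ is large enough, then Theorem \ref{step} applies to each of these values of $X$, and we also have $64X^3\ge T_0$ and $2.5\log X\ge1.1\log T$.

Let $v\in\cB_{k+1}\cap(X^2,2X^2]$, and suppose that $v$ is not an exception in Theorem \ref{step}. All the antiderivatives supplied by that theorem lie in $\cB_k$, since otherwise there would be a chain of length $k+1$ from $v$. There are at least $Xe^{-\epsilon L}$ of them, each at most $64X^3$, and different values of $v$ have no antiderivative in common. Hence
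\begin{align*}
\#\big(\cB_{k+1}\cap(X^2,2X^2]\big)&\le X^2e^{-cL}+\frac{B_k(64X^3)}{Xe^{-\epsilon L}}\\
&\le X^2e^{-cL}+64X^2\exp\big(-3^{1/12}\eta L+\epsilon L\big)\\
&\le65X^2\exp\big(-\eta(2.5\log X)^{1/12}\big).
\end{align*}
Summing over the intervals, we obtain
\[
B_{k+1}(T)\le T^{0.9}+65T\exp\big(-\eta(1.1\log T)^{1/12}\big)\le T\exp(-\eta(\log T)^{1/12}),
\]
provided again that $T_0$ is large enough. None of the conditions on $T_0$ involves $k$, so \eqref{uniform} follows by induction.

Since the sets $\cB_k$ increase, their union also satisfies the bound in \eqref{uniform}. If $v\equiv11\md{12}$ lies outside this union, then there are chains of every finite length from $v$. A chain can be extended by one term in only finitely many ways, because $pq+qr+rp=n$ forces $p,q,r<n$. By K\"onig's lemma, there is an infinite chain from $v$. Finally, if $n_i=pqr$ is coprime to $6$, then $n_{i-1}=n_i(1/p+1/q+1/r)\le3n_i/5$. So the chain is strictly increasing.
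\end{proof}

\begin{proof}[Proof of Theorem \ref{count}.]
Let $\cA_k$ be the set of positive $n\equiv11\md{12}$ with $n^{(k)}=1$, and write $\lambda=(\log T)^{1/12}$. We show by induction on $k$ that $\cA_k$ has at least $Te^{-o(\lambda)}$ elements up to $T$. For $k=1$ this follows from the prime number theorem for arithmetic progressions.

Assume the result for $k$, and put $V=(T/64)^{2/3}$. By the pigeonhole principle, some interval $(X^2,2X^2]$ with $2X^2\le V$ contains at least $Ve^{-o(\lambda)}$ elements of $\cA_k$. This forces $X^2\ge Ve^{-o(\lambda)}$, and so $L\asymp\lambda$. Fix $\epsilon>0$. For large $T$, fewer than half of these elements are exceptions in Theorem \ref{step}. Each of the others has at least $Xe^{-\epsilon L}$ antiderivatives in $\cA_{k+1}$, all of size at most $64X^3\le T$. The number of elements of $\cA_{k+1}$ up to $T$ is therefore at least
\[
V^{3/2}e^{-\epsilon L-o(\lambda)}=Te^{-\epsilon L-o(\lambda)}.
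\]
Since $\epsilon$ is arbitrary, this completes the induction.
\end{proof}

\end{document}
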